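\documentclass[aps,prb,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Exact results on the renormalization of random quantum magnets in high and infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong disorder renormalization group of the random transverse-field Ising model is studied analytically beyond one dimension. On Erd\H os-R\'enyi graphs, where numerical work indicated an infinite disorder fixed point with finite exponents, we prove that the transition is of infinite order. The order parameter vanishes faster than any power, the critical clusters are smaller than any power of the volume, and the critical gap is algebraic in the volume. For uniformly distributed fields we also prove an inequality between the moment and the energy of clusters on an arbitrary graph. On hypercubic lattices it shows that a positive fractal dimension $d_f$ forces activated scaling, with $\psi\ge c\,d_f^2/d$, and that $d_f$ grows at most as $\sqrt d$.
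\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder can change a quantum phase transition so strongly that its effective strength diverges at low energy. The standard example is the random transverse-field Ising model (RTIM),
\be
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\sigma_i^x\sigma_j^x-\sum_i h_i\sigma_i^z ,
\ee
on a graph of $N$ sites. We take independent couplings, uniform on $(0,1)$. The fields are either independent and uniform on $(0,e^\theta)$ (box-$h$ disorder) or all equal to $e^\theta$ (fixed-$h$ disorder).

In one dimension Fisher\cite{fisher} solved the strong disorder renormalization group\cite{mdh,im} (SDRG) and found an infinite disorder fixed point (IDFP). In a critical sample of length $L$ the logarithm of the inverse gap grows as $L^\psi$, and the largest cluster has moment $L^{d_f}$, where $d_f=d-x$. Numerical work supports the same picture in two dimensions.\cite{motrunich,pich,kramer}

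Kov\'acs and Igl\'oi\cite{ki,ki2} extended the numerical SDRG to three and four dimensions and to Erd\H os-R\'enyi (ER) graphs, which stand for $d=\infty$. They reported an IDFP in each case, with exponents that approach finite ER values as $d\to\infty$. The existence of an IDFP in every dimension is still quoted as a conjecture.\cite{ksj} The infinite-dimensional case is disputed. Cavity approximations on the Bethe lattice give essential singularities\cite{fim} and a finite dynamical exponent,\cite{dm} and a modified renormalization scheme has been studied on the Cayley tree.\cite{mg}

In this paper we treat the SDRG of Ref.~\onlinecite{ki} without further approximation. For ER graphs and both forms of disorder we determine the magnetization, energy and shift exponents. All three differ from the numerical estimates. For hypercubic lattices with box-$h$ disorder we obtain exponent inequalities in every dimension. These reduce activated scaling to the single statement $d_f>0$, which we do not prove.

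Sec.~\ref{sec:rg} rewrites the SDRG as a growth process. The critical parameters are derived in Sec.~\ref{sec:crit} and discussed in Sec.~\ref{sec:disc}. A convolution inequality is proved in the Appendix.

\section{SDRG procedure}
\label{sec:rg}

Each step removes the largest term, $\Omega$. If it is a coupling $J_{ij}$, the two clusters fuse, their moments add, and the new field is $h_ih_j/J_{ij}$. If it is a field $h_i$, the cluster is decimated and each pair of its neighbors gets the coupling $\max(J_{jk},J_{ji}J_{ik}/h_i)$.

Let the constant $\Omega_0$ bound all initial terms, and call $t=\ln(\Omega_0/\Omega)$ the time. We write $\mu_{\max}$ for the largest moment ever formed, and $\gamma_{\max}$ for the time at which the last cluster is decimated. Up to a constant, $\gamma_{\max}$ is the logarithm of the inverse SDRG gap. The order parameter and critical point are
\be
m(\theta)=\limsup_{N\to\infty}\frac{\Eb\mu_{\max}}{N},\quad
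\theta_c=\sup\{\theta:m(\theta)>0\}.
\ee

\subsection{Growth of domains}

Put $r_i=\ln(\Omega_0/h_i)$ and $\ell_e=\ln(\Omega_0/J_e)$. The sites are partitioned into \emph{domains}, each with a \emph{budget} $b\ge0$. Initially each site is a domain with budget $r_i$. A domain and its sites are \emph{active} while $b>0$, and then $b$ decreases at unit rate. Let $a_i(t)$ be the time for which site $i$ has been active. An edge $e=ij$ between different domains \emph{closes} when $a_i+a_j=2\ell_e$. The domains then merge and their budgets add. Simultaneous events are taken one at a time.

This is the moat-growing process of Goemans and Williamson,\cite{gw} and it is close to the shortest-path algorithm of Ref.~\onlinecite{ki2}. Its active domains correspond to the undecimated clusters. The cluster consists of the sites with $a_i(t)=t$, and $b=\ln(\Omega/\tilde h)$.

To verify this, give edges between domains the length $\ell_e-(a_i+a_j)/2$, and edges inside domains length zero. For two active domains let $\rho$ be their distance, $\rho'$ their distance through inactive domains only, and $\zeta=\ln(\Omega/\tilde J)$. Initially $\rho\le\zeta\le\rho'$, and this persists. Between events $\zeta$ and $\rho'$ decrease at unit rate, and $\rho$ at least as fast. Absorbing an inactive domain leaves $\rho$ unchanged and cannot lower $\rho'$. At a fusion or a decimation, $\rho'$ follows the same minimum rule as $\zeta$, while $\rho$ obeys the triangle inequality. The minima of $\rho$ and $\rho'$ over pairs agree. Thus clusters fuse exactly when active domains merge, and in both descriptions the budgets then add.

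Let $\tau_i$ be the first time at which $i$ is inactive. We shall use a simple fact:

(F) \emph{Two sites with $\tau>t$, joined by a path with $2\sum\ell_e<t$, lie in one cluster at time $t$.}

Indeed, while they are apart, some edge of the path leaves the domain of the first site, and its sum $a_i+a_j$ grows at rate at least one.

The \emph{income} $B_t(S)$ of a set of sites is $\sum_{i\in S}r_i$ plus the budgets brought in, up to time $t$, by domains when they first join a domain meeting $S$. Fix a root $o\in S$. The \emph{waste} $X(S)$ is the total time spent active by domains that meet $S$ and do not contain $o$. Once $S$ lies in one domain,
\be
B_t(\{o\})=B_t(S)-X(S).
\label{eq:income}
\ee
The root stays active as long as $B_t(\{o\})>t$.

A system is made \emph{stronger} by adding sites or edges, raising the $r_i$, or lowering the $\ell_e$.

\textbf{Lemma 1.} \emph{In a stronger (primed) system, at all times: (i) each domain lies in a primed domain; (ii) each active site is active; (iii) $B'_t(S)\ge B_t(S)$.}

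\emph{For two trees with a common subtree $P$, (i) and (ii) hold on $P$ up to time $\Gamma$ under the following weaker hypothesis. Some sites of $P$ are marked, including all those where unprimed edges leave $P$. The marked sites have $\tau'>\Gamma$. The edges and unmarked sites of $P$ are at least as strong in the primed system.}

\emph{Proof.} We argue by induction over events. Statement (ii) gives $a_i\le a_i'$, and hence (i). For a primed domain put $\Delta=b(\cD')-\sum_{\cD\subset\cD'}b(\cD)$. This starts nonnegative and adds under mergers. If $\cD'$ contains an active $\cD$, then $\cD'$ is active and $\Delta$ does not decrease. Otherwise $\Delta=b(\cD')\ge0$. So $\Delta\ge0$ persists, which gives (ii). In the tree version only primed domains without marks need this argument. The sum then runs over the domains meeting $\cD'\cap P$, which lie in $P$.

For (iii), consider $B_t'(S)-B_t(S)-\sum b(\cD)$. The sum is over domains that miss $S$ but lie in a primed domain meeting $S$. When a primed domain joins, this quantity jumps by $\Delta\ge0$. When an unprimed one joins, the last two terms change by opposite amounts. Otherwise the sum can only decrease. The quantity therefore stays nonnegative. $\square$

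In particular, $\tau_i$, $\mu_{\max}$ and $\gamma_{\max}$ are monotone. By deleting edges we also see that the income of $S$ is at least the sum of its incomes in any family of disjoint subgraphs.

\subsection{The support of a cluster}

Fix a time $\Gamma$. Take a cluster that is present at $\Gamma$, or one at the moment of an earlier decimation, and let $o$ be one of its sites. The closed edges of its domain form a tree, which on its own reproduces the history of the domain.

We prune this tree, much as in Ref.~\onlinecite{gw}. Start with $\cS=\{o\}$. If some site $y\notin\cS$ stays active from time zero until its domain first meets $\cS$, add the path from $y$ to $\cS$. We call this path an \emph{ear}, with tip $y$ and base in $\cS$. Repeat as long as possible. The result is the \emph{support}, and it contains the cluster.

Every active domain has a site that has always been active. Hence every domain that joins the support from outside is inactive at that moment. The support alone therefore reproduces the activity of its sites.

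Let $P$ be a subtree of a tree, rooted at $o$, with all its edges closed at time $\Gamma$. Write $e^-$ for the end of $e$ farther from $o$, and $e^+$ for the other end. A domain that meets $P$ and misses $o$ has exactly one unclosed edge of $P$ leading towards $o$. So $X(P)$ is the sum over edges of $a_{e^-}$ at the closing time. At that time $a_{e^-}+a_{e^+}=2\ell_e$, and afterwards their difference is constant. Thus
\be
X(P)=\sum_{e\in P}\Big[\ell_e+\tfrac12\big(a_{e^-}(\Gamma)-a_{e^+}(\Gamma)\big)\Big].
\label{eq:waste}
\ee
Along an ear the differences telescope to $a_{\rm tip}-a_{\rm base}$. This equals the time for which the base was inactive before the ear closed, and is nonnegative.

As a first consequence, $\sum_{\cS}r_i\ge X(\cS)\ge\sum_{\cS}\ell_e$. On an ER graph or a hypercubic lattice, the mean number of $n$-site trees through a site is at most $C^n$. Each satisfies this inequality with probability at most $(\Eb e^{sr})^n(\Eb e^{-s\ell})^{n-1}$. Take $\Omega_0=\max(1,e^\theta)$. Choose $s=1/2$ and $\theta$ large for box-$h$, or $s=1/|\theta|$ and $\theta$ slightly negative for fixed-$h$. Then $\mu_{\max}=O(\ln N)$ with probability tending to one. For very negative $\theta$, on the other hand, the edges that close before any decimation percolate. So $\theta_c$ is finite for $d\ge2$ and for ER graphs of mean degree above one, and it is negative for fixed-$h$.

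A \emph{piece} is a finite weighted tree $P$ with three marked sites, one of which is its root. Consider any finite tree containing $P$ in which the marks have $\tau>\Gamma$, and the edges and unmarked sites of $P$ are at least as strong. We call $P$ \emph{good} if, in every such tree, all its edges are closed at time $\Gamma$ and
\be
X(P)\le\sum_{i\in P\ \rm unmarked}r_i+4\Gamma .
\label{eq:good}
\ee
Goodness is preserved when the weights are made stronger, and it does not depend on the $r_i$ of the marks.

\textbf{Lemma 2.} \emph{A support with $n\ge W\ge2$ edges contains at least $n/6W$ edge-disjoint good pieces, each with between $W$ and $3W$ edges.}

\emph{Proof.} Take a lowest site with at least $W$ edges below it, and cut off branches there totalling between $W$ and $2W$ edges. Repeat, and join the final remainder to the last part. This gives $M\ge n/3W$ connected parts. The parts and their shared sites form a tree, in which each shared site has degree at least two. There are thus at most $2M-2$ incidences, and at least $M/2$ parts have at most two shared sites.

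In such a part $P$, mark the shared sites and the top site, which is the root. Add further marks if needed to make three. Let the system be the support alone. Domains that meet $P$ and contain no mark spend at most $\sum_{\rm unmarked}r_i$. At any time at most two other domains contribute to the waste. So $X(P)\le\sum_{\rm unmarked}r_i+2\Gamma$.

Now pass to a tree as in the definition of goodness. By Lemma 1 the edges of $P$ close no later and its sites are no less active. Compare Eq.~(\ref{eq:waste}) in the two systems. For an ear contained in $P$, the new value of $a_{\rm tip}-a_{\rm base}$ is at most the new inactive time of the base before the ear closes. This is at most the old value. An ear only partly contained in $P$ has a shared site in its interior, so there are at most two such ears. Each raises $X$ by at most $\Gamma$. This proves Eq.~(\ref{eq:good}). $\square$

\section{Calculation of critical parameters}
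\label{sec:crit}

In the ER graph each pair of sites is linked independently with probability $1-e^{-k/N}$, where $k>1$. ``With high probability'' means with probability tending to one as $N\to\infty$.

\textbf{Theorem 1.} \emph{On the ER graph, for box-$h$ or fixed-$h$ disorder, and for every $A>0$,}
\be
m(\theta_c-\delta)=O(\delta^A)\qquad(\delta\downarrow0).
\label{eq:inforder}
\ee
\emph{For every $\eta>0$, with high probability and throughout the window $\theta_c-N^{-\eta}\le\theta\le\theta_c$,}
\be
\mu_{\max}\le2N^\eta,\qquad C^{-1}\ln N\le\gamma_{\max}\le C\ln N ,
\label{eq:window}
\ee
\emph{where $C$ does not depend on $\eta$.}

\textbf{Theorem 2.} \emph{There is a numerical constant $c>0$ with the following property. For any graph of $N\ge2$ sites, any fixed couplings, box-$h$ fields, $\mu>1$ and $0<y<1$,}
\be
\Pb\big(\gamma_{\max}\ge y\,e^{c\ln^2\!\mu/\ln N}\big)
\ge(1-y)\Big[\Pb(\mu_{\max}\ge\mu)-\frac1N\Big].
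\label{eq:momen}
\ee

\textbf{Corollary.} \emph{Take cubes of side $L$ in $d\ge2$ dimensions, with box-$h$ disorder at $\theta_c$. Then $\gamma_{\max}=O(L)$ in probability, and $\Eb\mu_{\max}=O(L^{\sqrt{2d/c}})$. If $\mu_{\max}\ge L^{d_f}$ with probability bounded away from zero, for some $d_f>0$, then also $\gamma_{\max}\ge\frac12L^{c\,d_f^2/d}$ with probability bounded away from zero.}

\subsection{Survival probability on ER graphs}

We first fix how the weights vary near $\theta_c$. For box-$h$ we hold $\Omega_0$ fixed, so that only the exponential variables $r_i$ are shifted. For fixed-$h$ we take $\Omega_0=1$ and multiply all weights by $\theta_c/\theta$. This merely rescales time, and only the rate of the exponential variables $\ell_e$ then changes. In both cases the law of each weight is continuous in $\theta$ in total variation. Moreover,
\be
\text{law at }\theta_c-\delta\ \le\ e^{C\delta}\times\text{law at }\theta_c .
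\label{eq:ratio}
\ee

Let $\mathbb T$ be the Galton-Watson tree with Poisson$(k)$ offspring and independent weights. Define $\tau_o$ for its root as the supremum over finite subtrees, and put $p(T)=\Pb(\tau_o>T)$ at $\theta_c$.

The tree dominates the graph in the following sense. Take any property of finite rooted weighted trees that is preserved by strengthening the weights. A given site of the ER graph is the root of such a subtree with no greater probability than is the root of $\mathbb T$.

This follows from McDiarmid's decoupling argument.\cite{mcd} Set $\ell_e=\infty$ for absent edges, and lift each subtree of the complete graph to the tree of self-avoiding paths from the given site. A lifted subtree uses at most one copy of each weight. Given the other weights, the event is thus a union of conditions that separate copies lie in nested half-lines. Making the copies independent cannot lower its probability. After this has been done for every weight, the offspring law is dominated by Poisson$(k)$.

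\textbf{Lemma 3.} \emph{There is $0<\lambda<\infty$ such that $p(T)\le Ce^{-\lambda T}$ and $p(T)=e^{-\lambda T+o(T)}$.}

\emph{Proof.} Choose $J_0>0$ with $k(1-J_0)>1$. Let $G'$ consist of the edges with $J\ge J_0$. Their lengths are at most some $D'$ near $\theta_c$.

By Theorem 4.2 of Ref.~\onlinecite{bkw}, there is $\alpha_0>0$ such that with high probability the giant component of $G'$ has a subgraph $H$ with three properties. Its conductance is at least $\alpha_0$. The number of components of the remainder with at least $y$ incident edges is at most $e^{-\alpha_0y}$ times the number of edges. Each site of $H$ touches at most $1/\alpha_0$ of these components.

Hence, for $y$ of order $\ln(2/\epsilon)$, any $\epsilon N$ sites of the giant reach at least $\epsilon N/(2+2y/\alpha_0)$ sites of $H$ within distance $y$. The degree sum of the part of $H$ reached then grows by a factor $1+\alpha_0$ per step, until it exceeds half the total. Any two sets of $\epsilon N$ sites in the giant are therefore within distance $K_0\ln(2/\epsilon)$, with $K_0$ independent of $\epsilon$.

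Fix $T$ with $p(T)>0$. The event $\tau>T$ has a finite witness. So for $\theta$ slightly above $\theta_c$ and large $N$, a site of the graph has $\tau>T$ with probability at least $p(T)/2$. By the Harris inequality, this event is positively correlated with lying in a component of $G'$ of linear size. Thus, with probability bounded below, the giant contains $3\epsilon N$ such sites, where $\epsilon=c_0p(T)$ and $c_0>0$ is independent of $T$.

Suppose $2D'K_0\ln(2/\epsilon)<T$. By (F), these sites cannot be split into two groups of at least $\epsilon N$ sites with no cluster in common at time $T$. Some cluster then has moment at least $\epsilon N$. This gives $m>0$ above $\theta_c$, which is impossible. Hence $p(T)\le(2/c_0)e^{-T/(2D'K_0)}$.

Next fix $D>0$ with $\Pb(\ell\le D)>0$ and $\Pb(r>2D)>0$. A \emph{$T$-bush} at a site is a branch attached by an edge with $\ell\le D$, whose top site has $\tau>T$ within the branch. The number of $T$-bushes at a site is Poisson, with mean
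\be
v(T)=k\,\Pb(\ell\le D)\,p(T).
\ee
Suppose $r_o>D$ and $o$ carries a $T_1$-bush and a distinct $T_2$-bush, with $T_1,T_2\ge D$. Both edges close by time $D$. By Eq.~(\ref{eq:income}), for $t\ge D$,
\[
B_t(\{o\})\ge r_o+\min(t,T_1)+\min(t,T_2)-2D .
\]
This exceeds $t$ up to $t=T_1+T_2-D$. Therefore $p(T_1+T_2-D)\ge c_1p(T_1)p(T_2)$ for some $c_1>0$. The function $c_1p(T+D)$ is thus supermultiplicative, and it is positive because $p(2D)>0$. Fekete's lemma gives both assertions, and $\lambda>0$ by the first part. $\square$

\subsection{Large pieces are rare}

The next step is the main one. Attaching bushes anywhere on a good piece prolongs the life of its root by nearly their full lifetimes. A large piece offers so many places for this that, if it were common, the bound in Lemma 3 would fail.

\textbf{Lemma 4.} \emph{Fix $\alpha>0$ and put $\Gamma=\alpha\ln W$. Let $\pi(W)$ be the probability, at $\theta_c$, that $o\in\mathbb T$ is the root of a good piece with at least $W$ edges. Then $\pi(W)=O(W^{-A})$ for every $A$.}

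\emph{Proof.} Fix an integer $j$, put $T=4\Gamma$, and let $W$ be large. Take a good piece rooted at $o$ with $r>D$ at its three marks, and choose $j$ distinct unmarked sites in it. Suppose that each of these $j+3$ sites carries two $T$-bushes disjoint from the piece. We call the ordered list of these $2j+6$ bushes a \emph{decoration}. The piece itself is not recorded. Let $Z$ be the number of decorations.

The branches at each site form a Poisson process. By the Mecke formula,\cite{lp} we may count the choices of sites first and then add the bushes independently. Goodness does not involve the $r_i$ of the marks, so
\be
\Eb Z\ge\Pb(r>D)^3\,(W/2)^j\,v(T)^{2j+6}\,\pi(W).
\label{eq:Zlow}
\ee

Suppose a decoration is present. The bushes keep the marks active beyond time $T$, so the piece closes by time $\Gamma$ and obeys Eq.~(\ref{eq:good}). Each bush edge closes by time $2D\le\Gamma$, and adds at most $2D$ to the waste. Let $S$ consist of the piece and the tops of the bushes. For $t\ge T$ its income is at least $\sum_{\rm unmarked}r_i+(2j+6)T$. By Eq.~(\ref{eq:income}),
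\[
B_t(\{o\})\ge(2j+6)(T-2D)-4\Gamma>2jT .
\]
Hence $Z>0$ implies $\tau_o>2jT$.

We also need to bound $Z$ from above. Take any finite family of decorations, and consider the tree spanned by $o$ and the tops of all their bushes. Let it have $n$ leaves. Each bush hangs from a site with at least two children in this tree, so there are at most $2n$ bushes. This is the reason for attaching them in pairs.

The $n$ bushes at the leaves are disjoint, and all join the domain of $o$ by time $\Gamma$. Their tops have total income at least $nT$ for $t\ge T$, and waste at most $n\Gamma$. Equation (\ref{eq:income}) gives $\tau_o\ge n(T-\Gamma)\ge nT/2$. Consequently
\be
Z\le(4\tau_o/T)^{2j+6}\,\mathbf 1\{\tau_o>2jT\},
\ee
and Lemma 3 yields $\Eb Z\le C_je^{-2j\lambda T}$. We combine this with Eq.~(\ref{eq:Zlow}) and $v(T)=e^{-\lambda T+o(T)}$:
\be
\pi(W)\le C_j'W^{-j}e^{6\lambda T+o(T)}=W^{-j+24\lambda\alpha+o(1)}.
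\ee
Since $j$ is arbitrary, the lemma follows. $\square$

\subsection{Order parameter and finite-size scaling}

We now prove Theorem 1. Let $\theta=\theta_c-\delta$, $W=\lceil1/\delta\rceil$ and $\Gamma=\alpha\ln W$.

By Eq.~(\ref{eq:ratio}), a critical environment on $\mathbb T$ can be built from one at $\theta$. Each weight is kept independently with probability $e^{-C\delta}$, and is otherwise redrawn from a suitable law. A subtree with at most $3W$ edges is then left intact with probability bounded below. So the existence of such a subtree with a prescribed property is at most a constant times more likely at $\theta$ than at $\theta_c$.

In the ER graph at $\theta$, let $Y$ be the sum of the degrees of all roots of good pieces with between $W$ and $3W$ edges. Any edge-disjoint family of such pieces has at most $Y$ members. Let $Y'$ count the sites that have $\tau>\Gamma$ within some subtree of fewer than $W$ edges. Tree domination, the comparison just made and the Cauchy-Schwarz inequality give
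\be
\Eb Y\le CN\sqrt{\pi(W)},\qquad \Eb Y'\le CNW^{-\lambda\alpha}.
\label{eq:YY}
\ee

By Lemma 2, a support with at least $W$ edges has at most $12W$ sites per good piece. A cluster decimated by time $\Gamma$ therefore has moment at most $W+12WY$. The clusters present at time $\Gamma$ have disjoint supports, so together they contain at most $12WY+Y'$ sites. Every later cluster is made of these sites. Thus
\be
\mu_{\max}\le W+12WY+Y' .
\ee
Divide the mean by $N$ and let $N\to\infty$:
\[
m(\theta)\le C\big[W\sqrt{\pi(W)}+W^{-\lambda\alpha}\big].
\]
As $\alpha$ is arbitrary, Lemma 4 proves Eq.~(\ref{eq:inforder}).

Now take $\delta=N^{-\eta}$ and $\alpha=2/(\lambda\eta)$. By Eq.~(\ref{eq:YY}), $Y=Y'=0$ with high probability. Then $\mu_{\max}\le W$, and no cluster survives the time $\Gamma=(2/\lambda+o(1))\ln N$. Monotonicity extends both bounds to the whole window.

Finally, a sparse random graph of any positive mean degree contains a path of logarithmic length with high probability. At $\theta_c$, apply this to the sites with $r>2D$ and the edges with $\ell\le D$. Such a path of $n$ sites fuses by time $D$ and survives until time $nD$ at least. This gives the lower bound in Eq.~(\ref{eq:window}). $\square$

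\subsection{Moment and energy on an arbitrary graph}

To prove Theorem 2 we reveal the SDRG steps in order. The current couplings depend only on the initial couplings and on fields already decimated. All that is learned about an existing cluster is that its budget has not vanished. Given the history, the budgets are therefore independent. Their laws start as shifted unit exponentials. They evolve by convolution at a fusion, and otherwise by a shift with conditioning on survival. Both operations preserve log-concavity.

Let $e^{-I_i(t)}$ be the product of the conditional survival probabilities, up to time $t$, of the successive clusters containing site $i$. Then $e^{I_i(t)}\mathbf 1\{\tau_i>t\}$ is a nonnegative martingale starting from one. By the maximal inequality and a union bound, with probability at least $1-1/N$ all surviving sites satisfy
\be
I_i(t)\le I:=2\ln N\quad\text{at all times}.
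\label{eq:info}
\ee

Fix $0<\kappa\le1/2$. We say that a law with density $f$ and tail $F(b)=\int_b^\infty f$ has \emph{width} at least $\sigma$ if
\be
f(b)\le F(b)^{1-\kappa}/\sigma\quad\text{for all }b .
\label{eq:width}
\ee
The initial laws have width at least one. Conditioning on a survival event of probability $e^{-u}$ multiplies both $f$ and $F$ by $e^u$. It thus reduces the width by at most a factor $e^{-\kappa u}$. The effect of a fusion is given by the next lemma, which is proved in the Appendix.

\textbf{Lemma 5.} \emph{There is a numerical constant $K\ge4$ such that, with $q=K/\sqrt\kappa$, the sum of independent log-concave variables of widths at least $\sigma_1$ and $\sigma_2$ has width at least $(\sigma_1^q+\sigma_2^q)^{1/q}$.}

By induction, the budget of any cluster has width at least $\sigma$, where $\sigma^q=\sum_ie^{-q\kappa I_i}$ and the sum runs over its sites. Suppose the moment is at least $\mu$, where we may assume $\mu\le N$, and that these sites obey Eq.~(\ref{eq:info}). Then
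\[
\ln\sigma\ge\frac{\sqrt\kappa}{K}\ln\mu-\kappa I .
\]
The choice $\sqrt\kappa=\ln\mu/(2KI)$ is admissible. It gives $\ln\sigma\ge c\ln^2\!\mu/\ln N$, with $c=1/(8K^2)$.

Stop at the first formation of a cluster of moment at least $\mu$. The bound just derived depends only on the history. By Eq.~(\ref{eq:width}) the conditional density of the budget is at most $1/\sigma$. So the budget exceeds $y\sigma$ with conditional probability at least $1-y$. Since $\gamma_{\max}$ is at least this budget, Eq.~(\ref{eq:momen}) follows. $\square$

\subsection{Hypercubic lattices}

The last assertion of the Corollary is Eq.~(\ref{eq:momen}) with $N=L^d$ and $y=1/2$, averaged over the couplings.

For the upper bounds, let $u_L$ be the probability that $\gamma_{\max}>C_0L$ in a cube of side $L$. Tile a much larger cube with such blocks. Call a block \emph{open} if two conditions hold. First, on its own it has a site with $\tau>C_0L$. Second, any two sites in it and its neighbors are joined, within these blocks, by a path with $2\sum\ell_e<C_0L$. For large $C_0$ the second condition holds with probability tending to one as $L\to\infty$.

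Openness has a finite range of dependence. By domination by product measures,\cite{lss} there is thus $\epsilon_0>0$ with the following property. If $L$ is large and $u_L>1-\epsilon_0$, the open blocks form a connected set of positive density. By (F) their surviving sites fuse, and $m>0$. Since $u_L$ is continuous in $\theta$, we must have $u_L\le1-\epsilon_0$ at $\theta_c$ for all large $L$.

Divide a cube of side $ML$ into $M^d$ cubes of side $L$. Independence and Lemma 1 give, for a cube of side $L$,
\[
\Pb(\gamma_{\max}\le C_0ML)^{M^d}\ge1-u_{ML}\ge\epsilon_0 .
\]
Hence
\be
\Pb(\gamma_{\max}>C_0ML)\le M^{-d}\ln(1/\epsilon_0),
\ee
and $\gamma_{\max}=O(L)$ in probability. Now apply Eq.~(\ref{eq:momen}) with $\mu=L^{\sqrt{2d/c}}$ and $y=1/2$. It gives
\[
\Pb(\mu_{\max}\ge\mu)\le L^{-d}+2\Pb(\gamma_{\max}\ge L^2/2)=O(L^{-d}).
\]
As $\mu_{\max}\le L^d$, its mean is at most $\mu+O(1)$. $\square$

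\section{Discussion}
\label{sec:disc}

\begin{table}
\caption{Critical exponents on ER graphs. They are defined by $\mu\sim N^{1-x/d}$, $\gamma\sim(\ln N)^\omega$, a shift $N^{-1/d\nu_s}$ of the pseudo-critical point, and $m\sim\delta^\beta$.\label{tab}}
\begin{tabular}{|c|c|c|}\hline
 & numerical, Ref.~\onlinecite{ki} & Theorem 1\\ \hline
$x/d$ & $0.81(4)$ & $1$\\
$\omega$ & $1.3(2)$ & $1$\\
$d\nu_s$ & $5(1)$ & $\infty$\\
$\beta$ & finite, equal to $x\nu$ & $\infty$\\ \hline
\end{tabular}
\end{table}

The ER exponents are collected in Table~\ref{tab}. Here the pseudo-critical point of a sample is the value of $\theta$ at which $\mu_{\max}$ passes $N^s$, for any fixed $0<s<1$. By Eq.~(\ref{eq:window}) it lies below $\theta_c$ by more than any negative power of $N$. Ref.~\onlinecite{ki} used doubled samples to locate this point and to select a cluster, and it measured the energy without that cluster. Our definitions use the largest moment and the smallest field of a single sample. We have not determined the exponent $\nu_w$ of the sample-to-sample width.

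The critical gap on ER graphs is algebraic in $N$. The logarithmically infinite disorder fixed point proposed in Ref.~\onlinecite{ki} is therefore not realized. The absence of an IDFP was suggested for the Bethe lattice in Ref.~\onlinecite{dm}. For box-$h$ disorder the two theorems also combine to give $\mu_{\max}\le\exp(C\sqrt{\ln N\ln\ln N})$ at $\theta_c$, with high probability.

This behavior resembles the transitions of the long-range RTIM\cite{jki} and of the Derrida-Retaux recursion,\cite{dr} which also combines addition with truncation. By analogy we conjecture that $\mu_{\max}$ is a power of $\ln N$ and that the shift is of order $(\ln N)^{-2}$. At $N=2^{22}$, the largest size in Ref.~\onlinecite{ki}, such a shift would mimic $d\nu_s\approx7.6$. A moment $(\ln N)^2$ would mimic $x/d\approx0.87$. This may explain the numerical estimates.

In finite dimensions, for box-$h$ disorder and whenever the exponents exist, the Corollary reads
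\be
c\,\frac{d_f^2}{d}\le\psi\le1,\qquad \frac xd\ge1-\sqrt{\frac{2}{cd}} .
\ee
Fractal critical clusters are thus incompatible with a finite dynamical exponent, and also with a merely logarithmic broadening. In three and four dimensions, activated scaling follows from the positivity of $d_f$ alone, for which Ref.~\onlinecite{ki} gives the values $1.16$ and $1.28$. For large $d$ the ratio $x/d$ tends to one, which is its exact ER value.

Three limitations remain. We have not proved $d_f>0$, so activated scaling on hypercubic lattices is established here only conditionally. The constant $c$ is small and has not been optimized. Finally, all the results concern the SDRG with the maximum rule. On ER graphs, where the gap is algebraic, there is no reason for this method to be asymptotically exact for the quantum Hamiltonian.

\appendix
\section{Proof of Lemma 5}

Equation (\ref{eq:width}) says that the quantiles of the law are at least as far apart as those of the reference law with tail $(1-\kappa b/\sigma)_+^{1/\kappa}$, $b\ge0$. The reference law is log-concave. This ordering of laws is preserved by convolution with a log-concave density.\cite{lt} Applying this twice, we may assume that both summands $U$ and $V$ have reference laws. By scaling we take $\sigma_1=1$ and $\sigma_2=s\le1$.

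Write $V=(s/\kappa)(1-e^{-\kappa w})$, where $w$ is a unit exponential variable. Let $G$ and $g$ be the tail and density of $U+V$. Fix $z>0$ with $G(z)>0$, and put
\[
\Lambda(w)=F_U(z-V)/G(z),\qquad\varrho(w)=e^{-w}\Lambda(w).
\]
Then $\Eb\Lambda=1$, so $\varrho$ is a probability density. The function $\Lambda$ is constant beyond the point $w_0\in(0,\infty]$ at which $V=z$.

Since $f_U=F_U^{1-\kappa}$ on the positive axis,
\[
g(z)/G(z)^{1-\kappa}=\Eb[\Lambda^{1-\kappa};w<w_0]=1-\Delta,
\]
where
\be
\Delta=\Eb\varphi(\Lambda)+\Eb[\Lambda^{1-\kappa};w>w_0].
\label{eq:Delta}
\ee
Here $\varphi(y)=(1-\kappa)y+\kappa-y^{1-\kappa}$ is convex and nonnegative. It suffices to prove $\Delta\ge s^q/q$, because $1-s^q/q\le(1+s^q)^{-1/q}$.

The hazard rate of $U$ is at least one. So for $w<w'\le w_0$,
\begin{align}
\Lambda(w')&\ge\Lambda(w)\exp[s(w'-w)e^{-\kappa w'}],\label{eq:Lam}\\
\varrho(w')&\ge\varrho(w)\exp[-(w'-w)(1-s+\kappa w')].\label{eq:rho}
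\end{align}
Put $R=\min\{1/(1-s),\kappa^{-1/2}\}\ge1$. We claim that
\be
\Delta\ge c_2\,\kappa s^2R
\label{eq:claim}
\ee
for a numerical constant $c_2>0$. There are three cases.

(a) $w_0\le3R$. By Eq.~(\ref{eq:rho}), $\varrho\le e^{12}\varrho(w_0)$ on $[0,w_0]$. Also $\int_{w_0}^\infty\varrho=\varrho(w_0)$. Hence $(1+3Re^{12})^{-1}\le\varrho(w_0)\le1$. The second term of Eq.~(\ref{eq:Delta}) is
\[
\varrho(w_0)\Lambda(w_0)^{-\kappa}\ge\varrho(w_0)e^{-\kappa w_0}\ge e^{-3}\varrho(w_0).
\]
This proves the claim, as $1/R\ge\kappa R$.

(b) $w_0>3R$ and $R\ge12$. For $w\le R$, Eq.~(\ref{eq:rho}) gives $\varrho(w+R)\ge e^{-3}\varrho(w)$. So $Q=\int_R^\infty\varrho\ge e^{-4}$. Jensen's inequality on the event $w>R$ yields
\begin{align*}
\Eb\varphi(\Lambda)&\ge e^{-R}\varphi(Qe^R)\\
&\ge Q\big[1-\kappa-e^{-\kappa(R-4)}\big]\ge e^{-4}\kappa R/4 .
\end{align*}
In the last step we used $\kappa R\le1$.

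(c) $w_0>3R$ and $R<12$. For $w\le1$, Eq.~(\ref{eq:Lam}) gives $\Lambda(w+1)\ge(1+s/3)\Lambda(w)$. One of these two values therefore differs from one by at least $s/8$. As $\varphi''\ge\kappa/4$ on $[7/8,9/8]$, we obtain $\Eb\varphi(\Lambda)\ge e^{-2}\kappa s^2/512$.

This establishes Eq.~(\ref{eq:claim}). If $R=\kappa^{-1/2}$, then $s^q/q\le\kappa s^2R/K$. If $R=1/(1-s)$, then $s^{q-2}\le e^{-(q-2)/R}\le2R/q$, and so $s^q/q\le2\kappa s^2R/K^2$. In both cases $\Delta\ge s^q/q$ once $K\ge\max(4,1/c_2)$. $\square$

\end{document}
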